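\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\e}{\epsilon}
\newcommand{\tmax}{\theta_{\max}}
\newcommand{\Hmax}{H_{\max}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\KK}{\mathbf K}
\newcommand{\EE}{\mathbf E}
\newcommand{\hk}{\mathsf h}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Spectral curves and weighted lozenge tilings]
{Spectral curves of skew shapes and arctic curves of hook-weighted lozenge tilings}
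\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, for every skew limit shape, the solution of the variational problem of Morales, Pak and Tassy for hook-weighted lozenge tilings. It is read off from a complex curve, and the same curve gives the limit shape of standard Young tableaux. For polygonal shapes we prove that the arctic curve is piecewise algebraic. For thick ribbons we compute the arctic curve and prove that no arc of it is algebraic. We also give an exact identity in law between the heights of the tiling and a pair of independent random tableaux.
\end{abstract}

\maketitle

\section{Introduction}

The number $f^{\la/\mu}$ of standard Young tableaux of skew shape is the partition function of two different random surfaces. One is the tableau itself. The other is a weighted lozenge tiling, which comes from Naruse's hook-length formula. Both have limit shapes. To our knowledge no relation between them was known, and the second had been found only in cases with product formulas. We show that one complex curve describes both, for all shapes.

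\subsection{Main results}
Naruse's formula \cite{Nar} (see also \cite{MPP1}) states that
\begin{equation}\label{eq:naruse}
\frac{f^{\la/\mu}}{|\la/\mu|!}\,\prod_{c\in\la}\hk_\la(c)\;=\;\sum_D\,\prod_{c\in D}\hk_\la(c),
\end{equation}
where $\hk_\la$ is the hook length and $D$ runs over the \emph{excited diagrams} of $\la/\mu$. These diagrams can be viewed as lozenge tilings \cite{MPP3}. Morales, Pak and Tassy \cite{MPT} proved a variational principle for the weighted tilings, and deduced that $f^{\la/\mu}/\sqrt{|\la/\mu|!}$ has an exponential growth rate when $\la$ and $\mu$ have limit shapes $\psi$ and $\phi$.

The maximizer $\tmax$ of their problem remained implicit. They asked for its frozen region, in particular for thick ribbons, and left open whether the boundary of this region is algebraic \cite[\S6.3]{MPT}. Their method also gave no access to the limit shape $\Hmax$ of the tableaux. Sun \cite{Sun} obtained that shape from a different variational problem (see also \cite{Gor}). We recall both problems in Section~\ref{s:back}.

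To state the result, let $X$ and $Y$ be the row and column coordinates, so that the point $v=(X,Y)$ has \emph{content} $Y-X$. The \emph{profile} $h_\psi(x)$ is the value of $(X+Y)/2$ at the point with content $x$ on the rim of $\psi$. Put $\rho_\psi=\frac12-h_\psi'\in[0,1]$. For $v$ inside $\psi$, let $\al=\al(X)$ and $\be=\be(Y)$ be the contents of the points where the row and the column of $v$ meet the rim. The hook length of $v$ is $\hbar=\al-\be$. For $w$ in the upper half-plane $\HH$, define
\begin{equation}\label{eq:Phi}
\Phi_v(w)\,:=\,(w-\be)\,\exp\Bigl(-\int_\be^\al\frac{\rho_\psi(y)\,dy}{w-y}\Bigr).
\end{equation}
Finally, let $\Omega=\{(z,w)\in\C^2:\Im z<0<\Im w\}$.

\begin{theorem}\label{thm:main}
For every skew shape $\psi/\phi$ there is a closed complex analytic curve $\Sigma\subset\Omega$ with the following properties.
\begin{enumerate}[\rm(a)]
\item {\rm(Tableaux)} For each $(x,t)\in\R\times(0,1)$, at most one point of $\Sigma$ satisfies
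\begin{equation}\label{eq:line}
(1-t)\,z+t\,w\,=\,x .
\end{equation}
The set $\cT$ of $(x,t)$ for which there is such a point is open. On $\cT$ we have
\[
\partial_t\Hmax=\tfrac1\pi\Im(w-z),\qquad \tfrac12-\partial_x\Hmax=\tfrac1\pi\arg(w-z).
\]
Almost everywhere outside $\cT$ we have $\partial_t\Hmax=0$.

\item {\rm(Tilings)} For all $v$ in the interior of $\psi$ outside a discrete set, at most one point of $\Sigma$ satisfies
\begin{equation}\label{eq:leaf}
w-z\,=\,\Phi_v(w).
\end{equation}
The set $\cL$ of $v$ for which there is exactly one such point is open. Almost everywhere on $\cL$, the three lozenge densities
\[
\partial_X\tmax,\qquad \partial_Y\tmax,\qquad 1-\partial_X\tmax-\partial_Y\tmax
\]
equal $1/\pi$ times the angles at $\al$, $\be$ and $w$ of the triangle with these vertices. Almost everywhere outside $\cL$, at least one of the densities vanishes.
\end{enumerate}
\end{theorem}

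We call $\Sigma$ the \emph{spectral curve} of $\psi/\phi$, the set $\cL$ the \emph{liquid region}, and the boundary of $\cL$ inside $\psi$ the \emph{arctic curve}. No regularity of $\psi$ or $\phi$ is assumed. By part~(a), the curve is determined by the limit shape of the tableaux. By part~(b), one then obtains the limit shape of the tilings by solving the single equation~\eqref{eq:leaf}.

For straight shapes, the description of $\Hmax$ in \cite{BBFM}, which goes back to \cite{Bia}, has the form~(a) with the curve $w-z=\Phi_{(0,0)}(w)$. In that case there is only one tiling. The weighted tilings were understood for thick hooks, through $q$-Racah polynomials \cite{BGR,DK}. See \S\ref{ss:credit} for other related work.

\subsection{Polygonal shapes}
A shape is \emph{polygonal} if its rim consists of finitely many horizontal and vertical segments. For example, the dilations of any fixed skew diagram have a polygonal limit.

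\begin{theorem}\label{thm:poly}
Let $\psi$ and $\phi$ be polygonal. Then $\Sigma$ has finitely many components, and each is the image of $\HH$ under a pair of real rational functions. The sets $\cL$ and $\cT$ are semialgebraic. In particular, the arctic curve is piecewise algebraic.
\end{theorem}

\subsection{Thick ribbons}
Let $\psi=\{X+Y\le1\}$ and $\phi=\{X+Y\le a\}$, where $0<a<1$. The thick ribbons of \cite{MPT,Pak} are the case $a=\frac12$. Let $\KK$ and $\EE$ be the complete elliptic integrals with modulus $k$. The ratio $(\KK-\EE)/(k\KK)$ tends to $0$ as $k\to0$ and to $1$ as $k\to1$, so we can choose $k\in(0,1)$ with
\[
\KK-\EE\,=\,a\,k\,\KK .
\]
For $-1<p<1$ and $|x|<a$, put
\begin{gather*}
W(p)=\frac{p}{k\KK}\int_0^{\pi/2}\frac{\sqrt{1-k^2\sin^2\varphi}}{1-p^2\sin^2\varphi}\,d\varphi,
\qquad
Q(p)=\frac{\pi^2}{4k^2\KK^2}\cdot\frac{p^2-k^2}{1-p^2},\\
m(x)=\min_{-1<p<1}\Bigl[\bigl(W(p)-x\bigr)^2-Q(p)\Bigr].
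\end{gather*}

\begin{theorem}\label{thm:ribbon}
For this shape, up to a null set, the liquid region is
\[
|Y-X|<a,\qquad 1-\sqrt{m(Y-X)}\,<\,X+Y\,<\,1 .
\]
No arc of the arctic curve $X+Y=1-\sqrt{m(Y-X)}$ is algebraic.
\end{theorem}

Thus the question in \cite{MPT} has a positive answer for polygonal shapes and a negative answer in general.

\subsection{An exact identity}
The two models are also related before any limit is taken. Choose $D$ with probability proportional to its term in~\eqref{eq:naruse}. Fix a cell $(r+1,s+1)$ of $\la$, and let $v=(r,s)$ be its northwest corner. The \emph{height} $\theta_D(v)$ is the number of cells among $(r,s),(r-1,s-1),\ldots$ which lie in $\la\setminus D$.

Let $\la_v$ be the straight shape formed by the cells of $\la$ southeast of $v$. Let $T$ and $T'$ be independent, uniformly random increasing fillings of $\la/\mu$ and $\la_v$ by numbers in $[0,1]$. Write $N_T(x,t)$ for the number of entries of $T$ which exceed $t$ and lie in cells of content $x$. Contents in $\la_v$ are those inherited from $\la$.

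\begin{theorem}\label{thm:exact}
The height $\theta_D(v)$ has the same law as
\[
\max_\gamma\ \min_{(x,t)\in\gamma}\ \bigl[N_T(x,t)-N_{T'}(x,t)\bigr].
\]
Here $\gamma$ runs over the paths in $\Z\times[0,1]$ from $(s-\la'_{s+1},0)$ to $(\la_{r+1}-r,0)$ which consist of segments in the $t$ direction and unit jumps in the $x$ direction.
\end{theorem}

For example, let $\la/\mu=22/1$ and $v=(1,1)$. The two excited diagrams have weights $3$ and $1$, so $\theta_D(v)=1$ with probability $\frac14$. The maximum equals $1$ exactly when the single entry of $T'$ is smaller than all three entries of $T$. This also has probability~$\frac14$.

\subsection{Structure of the paper}
Section~\ref{s:back} collects definitions and known results. In Section~\ref{s:slopes} we introduce complex slopes and state the main technical result (Theorem~\ref{thm:regular}), which is proved in Section~\ref{s:regular}. We deduce Theorem~\ref{thm:main} from it in Section~\ref{s:limit}. Theorems~\ref{thm:poly} and~\ref{thm:ribbon} are proved in Section~\ref{s:arctic}. Section~\ref{s:exact} contains the proof of Theorem~\ref{thm:exact}, which is combinatorial and independent of the rest. Section~\ref{s:final} has final remarks and open problems.

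\section{Background and notation}\label{s:back}

\subsection{Excited diagrams and height functions}\label{ss:excited}
The cell $(r,s)$ is the unit square with southeast corner $(r,s)$. Write $\la(x)$ for the number of cells of $\la$ with content $x$. An \emph{excited move} replaces a cell $(r,s)\in D$ by $(r+1,s+1)$, provided that $(r+1,s)$, $(r,s+1)$ and $(r+1,s+1)$ lie in $\la\setminus D$. The excited diagrams are the sets obtained from $\mu$ by such moves.

Consider integer functions on the vertices of $\la$ whose increments in the directions $(1,0)$, $(0,1)$, $(1,1)$ are $0$ or $1$, which vanish on the two axes, and which equal $\la(x)-\mu(x)$ on the rim. The smallest one is $\theta_\mu$, and raising such a function at one vertex is the same as making an excited move. So these functions are exactly the heights $\theta_D$. They are the height functions of the lozenge tilings in \cite[\S7]{MPP3} and \cite{MPT}, with forced lozenges added to fill out $\la$. The cells of $D$ are the horizontal lozenges.

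\subsection{The variational problem for tilings}\label{ss:tilings}
A \emph{shape} $\psi$ is given by a $\frac12$-Lipschitz profile $h_\psi$ which equals $|x|/2$ for large $|x|$. As a set, it is the closure of $\{X,Y>0,\ X+Y<2h_\psi(Y-X)\}$. A skew shape is a pair $\phi\subset\psi$. The monotone functions $\al(X)$ and $\be(Y)$ are well defined outside countable sets.

Let $\Delta=\{s_1,s_2\ge0,\ s_1+s_2\le1\}$. A Lipschitz function $\theta$ on $\psi$ is \emph{admissible} if $\nabla\theta\in\Delta$, $\theta=0$ on the axes, and $\theta=h_\psi-h_\phi$ on the rim. With $\Lambda(s)=-\int_0^s\log(2\sin y)\,dy$, let
\begin{gather*}
\sigma(s_1,s_2)=\tfrac1\pi\bigl(\Lambda(\pi s_1)+\Lambda(\pi s_2)+\Lambda(\pi(1-s_1-s_2))\bigr),\\
\Psi(\theta)=\iint_\psi\Bigl(\sigma(\nabla\theta)+(1-\partial_X\theta-\partial_Y\theta)\log\hbar\Bigr)\,dX\,dY .
\end{gather*}
The function $\sigma$ is continuous, vanishes on $\partial\Delta$, and is positive and strictly concave inside. The function $\log\hbar$ is integrable. Hence $\Psi$ is concave, and upper semicontinuous for uniform convergence.

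By \cite[Thm.~3.3 and \S4]{MPT}, the functional $\Psi$ has a unique admissible maximizer $\tmax$, which governs the asymptotics of the weighted tilings. We use only its uniqueness, so here is a short argument. Let $\theta_1,\theta_2$ be maximizers and let $\theta$ be their average. At almost every point where $\nabla\theta_1\ne\nabla\theta_2$, the vector $\nabla\theta$ lies in an open edge of $\Delta$, where the inward derivative of $\sigma$ is $+\infty$. Suppose $\theta_1(v)\ne\theta_2(v)$. The median of $\theta_1$, $\theta_2$ and a suitable affine function is admissible and has gradient inside $\Delta$ near $v$. Moving $\theta$ towards it increases $\Psi$, unless $\nabla\theta_1=\nabla\theta_2$ a.e.\ near $v$. Therefore $\theta_1=\theta_2$.

A function with gradient in $\Delta$ is a \emph{local maximizer} in an open set $U$, for a given weight $\hbar$, if the integral above cannot be increased by changing the function on a compact subset of $U$, keeping the gradient in~$\Delta$.

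\subsection{The variational problem for tableaux}\label{ss:tableaux}
Consider functions $H$ on the strip $\R\times[0,1]$ with
\[
\rho:=\tfrac12-\partial_xH\in[0,1],\qquad j:=\partial_tH\ge0,\qquad j\in L^1_{\rm loc}.
\]
Define the \emph{complex slope} and the \emph{entropy} by
\[
u=\pi j\,(\cot\pi\rho+i),\qquad \cE(H)=\iint e(\rho,j)\,dx\,dt,\qquad e(\rho,j)=j\,(1-\log|u|).
\]
Here $e=0$ if $j=0$, and $e=-\infty$ if $j>0$ and $\rho\in\{0,1\}$. The function $e$ is concave and upper semicontinuous. For $j>0$ and $0<\rho<1$ its Hessian is negative definite, with determinant~$\pi^2$.

Let $\Hmax$ be the maximizer of $\cE$ subject to $H(\cdot,0)=h_\phi$ and $H(\cdot,1)=h_\psi$. It exists by the direct method. Indeed, the median of $h_\phi(x)$, $h_\psi(x)$ and $Rt$ has finite entropy for large $R$. Also, on a bounded rectangle, a lower bound on $\cE$ gives
\begin{equation}\label{eq:UI}
\iint j\,\log^+|u|\,dx\,dt\,\le\,C,
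\end{equation}
which makes $j$ uniformly integrable. By strict concavity two maximizers have the same $j$, so the maximizer is unique. Sun \cite{Sun} showed that $\Hmax$ is the limit shape of uniformly random tableaux. We need this only to interpret Theorem~\ref{thm:main}(a).

We have $\partial_je=-\log|u|$ and $\partial_\rho e=\Re u$. So the Euler--Lagrange equation is $\partial_t\log|u|+\partial_x\Re u=0$. Together with $\partial_t\rho+\partial_xj=0$, it is the complex Burgers equation
\begin{equation}\label{eq:burgers}
\partial_tu+u\,\partial_xu=0 .
\end{equation}

\subsection{Analytic curves}
The function $1/\Phi_v$ is the Cauchy transform of Kerov's transition measure \cite{Ker} of the part $\psi_v$ of $\psi$ southeast of $v$. Thus $\Phi_v(\HH)\subset\HH$. The function $\kappa_v(w):=w-\Phi_v(w)$ maps $\HH$ to the lower half-plane, and
\[
\kappa_v(w)=(Y-X)+\operatorname{area}(\psi_v)\,w^{-1}+O(w^{-2})\qquad\text{as }w\to\infty.
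\]
So~\eqref{eq:leaf} defines a closed irreducible curve $\Gamma_v=\{z=\kappa_v(w)\}$ in $\Omega$, and distinct points $v$ give distinct curves. When $\al$ or $\be$ is ambiguous, $\Phi_v$ does not depend on the choice. It depends continuously on $v$ and on the profile.

We use \emph{Bishop's theorem} \cite[\S15.5]{Chi}. It says that closed analytic curves $\Sigma_\e$ with locally bounded areas in a domain of $\C^2$ have a subsequence which converges, in the local Hausdorff sense, to a closed analytic curve $\Sigma$, possibly empty.

\begin{lemma}\label{lem:curves}
{\rm(a)} Consider two transverse foliations of a domain by complex curves, each given by a smooth submersion to $\R^2$. If every leaf meets every $\Sigma_\e$ in at most $d$ points, then the areas of $\Sigma_\e$ are locally bounded.

{\rm(b)} Let $\Sigma_\e\to\Sigma$, and let $F_\e\to F$ be holomorphic functions. If $q$ is an isolated zero of $F$ on $\Sigma$, then $F_\e$ has a zero on $\Sigma_\e$ which tends to $q$.
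\end{lemma}

\begin{proof}
(a) A complex line is tangent to at most one of the two foliations, and is transverse to a leaf to which it is not tangent. So on compact sets, the sum of the absolute Jacobians of the two submersions along any complex line is bounded below. Now apply the area formula.

(b) Take a small ball $B$ around $q$. There is $c>0$ with $|F_\e|\ge c$ on $\Sigma_\e\cap\partial B$ for all small $\e$. If $F_\e$ has no zero on $\Sigma_\e\cap B$, then $|F_\e|\ge c$ there, by the maximum principle for $1/F_\e$. This fails near~$q$.
\end{proof}

\section{Complex slopes for weighted lozenge tilings}\label{s:slopes}

\subsection{Recognizing maximizers}
For $w\in\overline\HH\setminus\{\al,\be\}$, define the one-form
\[
\omega_w=\log(w-\al)\,dX-\log(w-\be)\,dY ,
\]
with arguments in $[0,\pi]$. The coefficients of the real form $dX-\frac1\pi\Im\omega_w$ are $1/\pi$ times the angles at $\al$ and $\be$ of the triangle $\al\be w$. Real values of $w$ give the three vertices of $\Delta$.

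\begin{lemma}\label{lem:verify}
Let $U$ be a simply connected open set on which $\al(X)>\be(Y)$ are continuous. Let $w:U\to\overline\HH$ be continuous, with $w\ne\al,\be$. Suppose that locally $w=W(p(v))$ and $G(p(v),v)=0$, where $p$ is continuous, $W$ and $G(\cdot,v)\not\equiv0$ are holomorphic, and
\begin{equation}\label{eq:dG}
\partial_XG=\frac1{W-\al},\qquad \partial_YG=-\frac1{W-\be}.
\end{equation}
Then $\omega_{w(v)}$ is exact, and every $\theta$ with $d\theta=dX-\frac1\pi\Im\omega_{w(v)}$ is a local maximizer in $U$ for the weight $\hbar=\al-\be$.
\end{lemma}

\begin{proof}
Let $G(\cdot,v)$ vanish to order $n$ at $p(v)$, and let $v'\to v$. Then
\[
|p(v')-p(v)|^n=O\bigl(|G(p(v'),v)|\bigr)=O(|v'-v|).
\]
Hence $G(\cdot,v')=O(|v'-v|)$ on the segment from $p(v)$ to $p(v')$, and its integral over this segment is $o(|v'-v|)$. So for a fixed base point $p_0$, the integral $S(v)=\int_{p_0}^{p(v)}G\,dW$ can be differentiated as if its upper limit were constant:
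\begin{equation}\label{eq:dS}
dS=\omega_{w(v)}-\omega_{W(p_0)}.
\end{equation}
The last form is closed, because its variables separate. Thus $\omega_{w(v)}$ is exact.

Taking real parts, the field $V=(-\log|w-\be|,\,-\log|w-\al|)$ has zero divergence. If $w\in\HH$, the law of sines gives
\[
\partial_{s_1}\sigma-\log\hbar=\log\frac{\sin\pi(1-s_1-s_2)}{\sin\pi s_1}-\log(\al-\be)=-\log|w-\be| ,
\]
and similarly for $s_2$. So $V$ is the gradient of the integrand of $\Psi$ at the slope $\nabla\theta$. By continuity, it is a supergradient when $w$ is real. Therefore a compactly supported perturbation $g$ changes the integral by at most $\iint V\cdot\nabla g=0$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $U\subset\psi$ be an open set outside of which all admissible functions agree. Let $\theta_\e$ be functions on $\psi$ with gradients in $\Delta$, which are local maximizers in $U$ for weights $\hbar_\e$. Suppose that $\log\hbar_\e\to\log\hbar$ in $L^1(\psi)$, and that $\theta_\e$ converges uniformly to an admissible function $\theta_0$. Then $\theta_0=\tmax$.
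\end{lemma}

\begin{proof}
Choose $\delta\to0$ with $|\theta_\e-\tmax|<\delta$ on $\psi\setminus U$. Let $\theta'$ be the median of $\theta_\e$ and $\tmax\pm\delta$. Let $\theta''$ be the median of $\tmax$ and $\theta_\e\pm\delta$. Almost everywhere $\{\nabla\theta',\nabla\theta''\}=\{\nabla\theta_\e,\nabla\tmax\}$. So the functional $\Psi_\e$ with weight $\hbar_\e$ satisfies
\[
\Psi_\e(\theta')+\Psi_\e(\theta'')=\Psi_\e(\theta_\e)+\Psi_\e(\tmax).
\]
Since $\theta'-\theta_\e$ has compact support in $U$, we get $\Psi_\e(\theta'')\ge\Psi_\e(\tmax)$. But $\theta''\to\theta_0$, and semicontinuity gives $\Psi(\theta_0)\ge\Psi(\tmax)$.
\end{proof}

\subsection{Regular pairs}
We first treat certain infinite shapes whose tableaux have no frozen regions. A \emph{regular pair} consists of two $C^{1,1}$ functions $h^0<h^1$ on $\R$ such that each $\rho^i=\frac12-(h^i)'$ takes values in $(0,1)$, and each $h^i$ is constant on $\{|x|\ge R'\}$ for some $R'$. The outer shape is now
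\[
U=\{(X,Y)\in\R^2: X+Y<2h^1(Y-X)\},
\]
and $\al,\be,\hbar,\Phi_v,\Gamma_v$ are defined for $v\in U$ as before.

\begin{theorem}\label{thm:regular}
Let $(h^0,h^1)$ be a regular pair.
\begin{enumerate}[\rm(a)]
\item There is a function $H\in C^1(\R\times[0,1])$ with boundary values $h^0,h^1$, whose complex slope $u$ stays in a compact subset of $\HH$ and is a smooth solution of~\eqref{eq:burgers} in the open strip. Over $\{|x|\le R'\}$, its entropy is at least that of any function with the same boundary values which is affine in $t$ for $|x|\ge R'$.

\item The image $\Sigma$ of the open strip under
\begin{equation}\label{eq:zw}
z=x-tu,\qquad w=x+(1-t)u
\end{equation}
is a closed complex curve in $\Omega$. It meets each line~\eqref{eq:line} once, each hyperbola $(z-b)w=c$ with $b\in\R$ and $c>0$ at most twice, and each $\Gamma_v$ at most once. If $\rho^0$ and $\rho^1$ are piecewise linear with at most $n$ pieces, then $z$ and $w$ take each value at most $3n$ times on $\Sigma$.

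\item There is a $C^1$ local maximizer $\theta\ge0$ in $U$ with boundary values $h^1-h^0$. If $\Gamma_v$ meets $\Sigma$ at $(z,w)$, then $d\theta=dX-\frac1\pi\Im\omega_w$ at $v$. Otherwise $d\theta=0$ at $v$.
\end{enumerate}
\end{theorem}

The proof is postponed to Section~\ref{s:regular}.

\section{From regular pairs to skew shapes}\label{s:limit}

In this section we prove Theorem~\ref{thm:main}.

\subsection{The spectral curve}
Fix $R$ with $\psi\subset\{X+Y\le R-1\}$. For a function $g$, write $\bar g=\min(g,R/2)$, and let $A_\e g$ be the average of $g$ over $[x-\e,x+\e]$. The functions
\begin{equation}\label{eq:approx}
h^0_\e=(1-\e)A_\e\bar h_\phi+R\e,\qquad h^1_\e=(1-\e)A_\e\bar h_\psi+(R+1)\e
\end{equation}
form a regular pair with $R'=R+1$, and $h^1_\e>\bar h_\psi$. Let $H_\e$, $u_\e$, $\Sigma_\e$ and $\theta_\e$ be given by Theorem~\ref{thm:regular}.

The lines~\eqref{eq:line} foliate $\Omega$, and so do the hyperbolas $z=b+c/w$. Their slopes $dz/dw$ are $-t/(1-t)$ and $-c/w^2$. These differ, since $w^2$ is never positive. By Lemma~\ref{lem:curves}(a) and Bishop's theorem, $\Sigma_\e$ converges along a subsequence to a closed curve $\Sigma\subset\Omega$.

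Let $\bar\psi=\{X+Y<2\bar h_\psi(Y-X)\}\subset\R^2$. Its intersection with the open quadrant is the interior of $\psi$. We define $\Phi_v$ and $\Gamma_v$ for all $v\in\bar\psi$ using the profile $\bar h_\psi$.

Along a further subsequence, $\theta_\e$ converges locally uniformly on the closure of $\bar\psi$ to a function $\theta_0\ge0$. It is nondecreasing in $X$ and $Y$, and equals $\bar h_\psi-\bar h_\phi$ on the boundary. If $X\le0$, the row of $v$ contains a boundary point with content at least $R$, where $\theta_0=0$. The same holds for columns. Hence
\begin{equation}\label{eq:zero}
\theta_0=0\quad\text{outside the open quadrant.}
\end{equation}
In particular $\theta_0$ is admissible on $\psi$. On $\psi$ the hook lengths satisfy $\hbar\le\hbar_\e\le C$ and $\hbar_\e\to\hbar$ a.e. By Lemma~\ref{lem:stable}, we have $\theta_0=\tmax$ on $\psi$.

\subsection{The limit shape of tilings}
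Call $v\in\bar\psi$ \emph{exceptional} if $\Gamma_v\subset\Sigma$. The irreducible components of $\Sigma$ form a locally finite family, so the exceptional points form a discrete set. For any other $v$, the points of $\Gamma_v\cap\Sigma$ are isolated. By Lemma~\ref{lem:curves}(b) and Theorem~\ref{thm:regular}(b), there is at most one of them. Lemma~\ref{lem:curves}(b), applied to the constant sequence $\Sigma$, shows that the set of $v$ with exactly one such point is open.

For $v$ in this set, the intersection point for $\Sigma_\e$ converges to the point $(z,w)$ for $\Sigma$. Theorem~\ref{thm:regular}(c) and bounded convergence give
\begin{equation}\label{eq:grad}
d\theta_0=dX-\tfrac1\pi\Im\omega_w
\end{equation}
almost everywhere on this set. On $\cL$ this is the formula for the densities.

Now let $v\in\psi\setminus\cL$ be a nonexceptional interior point. If $\Sigma_\e$ has an intersection point for $v$, its coordinate $w$ leaves every compact subset of $\HH$ as $\e\to0$. So the triangle degenerates, and
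\begin{equation}\label{eq:degenerate}
\sigma(\nabla\theta_\e)\to0\quad\text{a.e.\ on }\psi\setminus\cL .
\end{equation}
We need to show that $\sigma(\nabla\tmax)=0$ a.e.\ on $\psi\setminus\cL$. Suppose not. Then there is an interior point $v_0$ which is a Lebesgue point of $\log\hbar$, at which $\cL$ has density zero, and at which $\tmax$ is differentiable with gradient $\xi$ inside $\Delta$. On the disc $B_r$ around $v_0$, put
\[
\ell(v)=\tmax(v_0)+\xi\cdot(v-v_0)+\eta\,\bigl(r^2/2-|v-v_0|^2\bigr)/r .
\]
Fix $\eta>0$ so small that $\nabla\ell$ stays in a compact subset of the interior of $\Delta$. For small $r$, and then small $\e$, the set $E=\{\ell>\theta_\e\}$ contains $B_{r/2}$ and has compact closure in $B_r$.

Compare the local maximizer $\theta_\e$ with $\max(\theta_\e,\ell)$. The weight terms differ by $o(r^2)$, since a constant weight would contribute nothing. Hence
\[
\liminf_{\e\to0}\iint_{B_r}\sigma(\nabla\theta_\e)\,\ge\,\iint_{B_{r/2}}\sigma(\nabla\ell)-o(r^2)\,\ge\,c\,r^2
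\]
with $c>0$. By~\eqref{eq:degenerate}, the left side is $O(|B_r\cap\cL|)=o(r^2)$. This contradiction proves part~(b).

\subsection{The limit shape of tableaux}
We first show that $\Sigma$ contains no line~\eqref{eq:line}. Let $v\in\bar\psi$ be the point with $\al=L$ and $\be=-L$, where $L$ is large. It lies far outside the quadrant, and $\Phi_v(L\zeta)/L\to\sqrt{\zeta^2-1}$ as $L\to\infty$. So with $w=L\zeta$, the equation for the intersection of $\Gamma_v$ with the line tends to $(1-t)\sqrt{\zeta^2-1}=\zeta$. This equation has the root $\zeta=i(1-t)/\sqrt{t(2-t)}$. By Hurwitz's theorem, the line meets $\Gamma_v$ for all $v$ in some open set outside the quadrant. If the line were contained in $\Sigma$, then~\eqref{eq:grad} would contradict~\eqref{eq:zero}.

Thus all intersections of $\Sigma$ with the lines are isolated. As before, each line meets $\Sigma$ at most once, and the set $\cT$ is open. Moreover, the projection $\Sigma\to\cT$ is a homeomorphism, and $u_\e\to w-z$ locally uniformly on $\cT$. At points outside $\cT$, the slope $u_\e$ leaves every compact subset of~$\HH$.

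It remains to identify the limit of $H_\e$. The function $(1-\e)A_\e\bar H_{\max}+\e(R+t)$ has the boundary values~\eqref{eq:approx} and is affine in $t$ for $|x|\ge R+1$. By concavity, its entropy over $\{|x|\le R+1\}$ is at least $\cE(\Hmax)-O(\e)$. By Theorem~\ref{thm:regular}(a), the same is true for $H_\e$. Compactness, semicontinuity and uniqueness of the maximizer now give $H_\e\to\bar H_{\max}$ on this rectangle, with weak $L^1$ convergence of the derivatives.

Outside $\cT$ we have $\partial_tH_\e\cdot\mathbf 1_{|u_\e|\le M}\to0$ for every $M$. By~\eqref{eq:UI}, the set $\{|u_\e|>M\}$ contributes at most $C/\log M$ to the integral of $\partial_tH_\e$. So $\partial_t\Hmax=0$ a.e.\ outside $\cT$. Since $h^1_\e-h^0_\e\to0$ for $|x|\ge R-1$, we have $\cT\subset\{|x|<R-1\}$. There $\bar H_{\max}=\Hmax$, so the complex slope of $\Hmax$ on $\cT$ is $w-z$. This proves part~(a). It also shows that $\Sigma$ does not depend on the choices made. \qed

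\section{Arctic curves}\label{s:arctic}

\subsection{Proof of Theorem~\ref{thm:poly}}
For polygonal shapes, the densities of the pairs~\eqref{eq:approx} are piecewise linear with a bounded number of pieces. By Theorem~\ref{thm:regular}(b), there is $d$ such that $z$ and $w$ take each value at most $d$ times on every $\Sigma_\e$.

\smallskip
\emph{Step 1. If $\Sigma$ accumulates at $(x_0,w_0)\in\R\times\HH$, then $x_0$ is a corner of the profile $h_\phi$.}

Along a sequence which tends to this point, $(x,t)\to(x_0,0)$. So $|x_0|\le R-1$. Suppose that $x_0$ is not a corner, and let $B$ be a small ball in $\C^2$ around $(x_0,w_0)$. On the boundary of $\Sigma_\e$, either $w$ is real, or $z$ is real and $\arg(w-z)=\pi\rho^0_\e(z)$. Near $x_0$ the density $\rho^0_\e$ equals $\e/2$ or $1-\e/2$. So for small $\e$ this boundary misses $B$, and $\Sigma_\e\cap B$ is closed in $B$.

The lines $z=b-cw$ with $b,c\in\R$ foliate $B$, and each meets $\Sigma_\e$ at most once. The lines $w=\mathrm{const}$ meet it at most $d$ times. By Lemma~\ref{lem:curves}(a), a subsequence of $\Sigma_\e\cap B$ converges to an analytic curve in all of $B$. It lies in $\{\Im z\le0\}$. By the open mapping theorem, $z\equiv x_0$ on each of its branches through $(x_0,w_0)$. So $\Sigma$ does not accumulate at this point, a contradiction.

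The symmetry $H(x,t)\mapsto-H(-x,1-t)$ exchanges the two profiles and sends $(z,w)$ to $(-w,-z)$. So the same statement holds with the roles of $z$ and $w$ exchanged, and $\psi$ in place of $\phi$.

\smallskip
\emph{Step 2. The components of $\cT$ are simply connected.}

On a Jordan curve in $\cT$, the slopes $u_\e$ stay in a compact convex subset of $\HH$. Since $u_\e=w-z$ is holomorphic on $\Sigma_\e$, they stay in the same set inside the curve. So the inside belongs to $\cT$.

\smallskip
\emph{Step 3. Rationality.}

The curve $\Sigma$ is homeomorphic to $\cT$. So the normalization of a component is a simply connected Riemann surface, homeomorphic to that component. It has a nonconstant holomorphic map to $\Omega$, so we can identify it with $\HH$. The functions $z$ and $w$ take values in half-planes. Hence they have finite nontangential limits $z^*$ and $w^*$ almost everywhere on $\R$.

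Since $\Sigma$ is closed in $\Omega$, at least one of these limits is real. If $w^*$ is not real, then by Step~1 the limit $z^*$ belongs to a finite subset of $\R$. This can happen only on a null set, because otherwise $z$ would be a real constant, by the boundary uniqueness theorem. So $w^*$ is real almost everywhere, and by symmetry so is $z^*$.

Thus, after a M\"obius transformation, $z$ and $w$ are nonconstant inner functions. By Lemma~\ref{lem:curves}(b), they take each value at most $d$ times on $\Sigma$. By Frostman's theorem \cite[Ch.~II, \S6]{Gar}, an inner function of bounded valence is a finite Blaschke product. So $z$ and $w$ are real rational functions. Since $w$ maps every component onto $\HH$, there are at most $d$ components.

Finally, cut $\psi$ into rectangles along the rows and columns through its corners. On each rectangle $\al$ and $\be$ are affine, and~\eqref{eq:Phi} becomes $\Phi_v(w)=(w-\al)(w-\be)P(w)$ with a fixed rational function $P$. So~\eqref{eq:line} and~\eqref{eq:leaf} are algebraic equations. By the Tarski--Seidenberg theorem, $\cT$ and $\cL$ are semialgebraic. \qed

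\subsection{Proof of Theorem~\ref{thm:ribbon}}
Here $\al=1-2X$, $\be=2Y-1$, and $\Phi_v(w)^2=(w-\al)(w-\be)$. Write $x=Y-X=(\al+\be)/2$. All admissible functions equal $\min(X,Y)$ where $|x|\ge a$. So we work in the open pentagon
\[
U=\{X,Y>0,\ X+Y<1,\ |x|<a\}.
\]
We write down a curve, and check directly that it produces the maximizer.

\smallskip
\emph{The curve.} For $p\in\HH$, let $u(p)$ be the branch of $\sqrt{Q(p)}$ with values in $\HH$. It is positive on $(k,1)$, negative on $(-1,-k)$, and imaginary on the rest of $\R$. Put
\[
z(p)=\frac1\pi\int_{-k}^k\frac{|u(s)|}{p-s}\,ds,\qquad w=z+u .
\]
Then $\Im w$ is the Poisson integral of $|u(s)|\,\mathbf 1_{|s|>1}$, and $w$ is imaginary on the imaginary axis. Hence
\[
w(p)=\frac{2p}\pi\int_1^\infty\frac{|u(s)|}{s^2-p^2}\,ds=W(p),
\]
by the substitution $s=1/\sin\varphi$. So $W$ is holomorphic in the slit plane $\mathbb S=\C\setminus\{p\in\R:|p|\ge1\}$. It satisfies $W'>0$ on $(-1,1)$, and $W(\pm k)=\pm1$. The substitution $s=k\sin\varphi$ gives
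\[
z(1)=\frac1{k\KK}\int_0^{\pi/2}\frac{k^2\cos^2\varphi\,d\varphi}{(1-k^2\sin^2\varphi)^{3/2}}=\frac{\KK-\EE}{k\KK}=a .
\]
As $p$ runs from $1$ through $\infty$ to $-1$, the function $z$ decreases from $a$ to $-a$.

\smallskip
\emph{Counting zeros.} Consider the function
\[
F(p)=(W-\al)(W-\be)-Q=(z-\al)(z-\be)+2u\,(z-x).
\]
It is holomorphic in $\mathbb S$ and real on $(-1,1)$. Suppose $\be<\al$ and $|x|<a$. Near $p=\pm1$ we have $F\sim2u\,(\pm a-x)$, so $F\to+\infty$ at both ends of $(-1,1)$. On the upper side of the slits, $\Im F=2|u|(z-x)$ is first positive and then negative. It vanishes only where $z=x$, and there $F=-\hbar^2/4$. So $\arg F$ increases by $2\pi$ along the upper half of $\partial\mathbb S$, and $F$ has exactly two zeros in $\mathbb S$.

If the zeros are not real, let $p(v)$ be the one in $\HH$. Otherwise, let $p(v)$ be the smaller one. This is a continuous function on $U$. For $v\in U$ we have $F(\pm k)=(1\mp\al)(1\mp\be)>0$, so $Q\ne0$ and $W\ne\al,\be$ at $p(v)$. Lemma~\ref{lem:verify} applies with $G=\frac12\log\bigl((W-\al)(W-\be)/Q\bigr)$. It gives a local maximizer $\theta$ in $U$, which we normalize by $\theta(0,0)=0$.

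\smallskip
\emph{Boundary values.} By the symmetry $X\leftrightarrow Y$, $p\mapsto-p$, it is enough to check three sides of $U$, provided we treat both zeros.

On the side $X=0$, $0<Y<a$, we have $\al=1$ and $F(k)=0$. So both zeros are real. Since $F(-k)>0$, an even number of them lie in $(-1,-k]$, hence none. At a zero in $(-k,k)$ we have $Q<0$, so $\be<W<\al$. At a zero in $[k,1)$ we have $W\ge1$. In both cases $W>\be$. Hence $\partial_Y\theta\to0$, and $\theta=0$ on this side.

On the side $x=a$, we have $F(p)\to-\hbar^2/4<0$ as $p\to1$. So for $x$ slightly less than $a$, the function $F$ takes a negative value in $(k,1)$, and both zeros lie in this interval. There $W>\al$, so $\nabla\theta=(1,0)$. Hence $\theta=X$ on this side.

Now let $v$ approach a point of the side $X+Y=1$ with content $x$. Let $p_x$ be the point on the upper side of the slits with $z(p_x)=x$. Near $p_x$, the function $z$ is a local coordinate onto a lower half-disc, and $\kappa_v(W)\to x$ uniformly. By Brouwer's theorem, the equation $z=\kappa_v(W)$ has a solution near $p_x$. It is a zero of $F$, so $p(v)\to p_x$. Since $W(p_x)-x$ is imaginary, $\nabla\theta\to(\frac12,\frac12)$. So $\theta$ is constant on this side, and by continuity it equals $(1-a)/2$.

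Thus $\theta$, extended by $\min(X,Y)$, is admissible. Lemma~\ref{lem:stable}, applied to a constant sequence, gives $\theta=\tmax$. All three densities are positive exactly when $F$ has no real zero. Since $F=(W-x)^2-Q-(1-X-Y)^2$, this means that $(1-X-Y)^2<m(x)$. This proves the first claim.

\smallskip
\emph{Transcendence.} Suppose that an arc of the arctic curve is algebraic. Then $m$ is an analytic and algebraic function on some interval. At a minimizing $p$ we have $W=x-m'(x)/2$ and $Q=(W-x)^2-m(x)$. Distinct $x$ give distinct $p$, because $2(W-x)W'=Q'$ and $W'>0$. So $W$ and $Q$ satisfy a polynomial relation at uncountably many $p$, and therefore identically. Since $Q$ is rational and nonconstant, $W$ is an algebraic function of $p$.

Now continue $W$ and $u$ from $\HH$ across $(-k,k)$, and return to $\HH$ across $(1,\infty)$. Write $g^*(p)=\overline{g(\bar p)}$. On $(-k,k)$, $W$ is real and $u$ is imaginary, so the first crossing gives $(W^*,-u^*)$. On $(1,\infty)$, $z$ is real and $u$ is imaginary, so the second crossing sends $z^*$ to $z$ and $u^*$ to $-u$. The loop therefore sends $(W,u)$ to $(W-2u,u)$. So $W$ has infinitely many branches $W-2nu$, a contradiction. \qed

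\section{Proof of the theorem on regular pairs}\label{s:regular}

We prove Theorem~\ref{thm:regular} in three steps. We construct $H$ using barriers, count intersections by the argument principle, and define $\theta$ as an integral along the curve.

\subsection{Existence}
For large $P$, extend $h^0$ and $h^1$ periodically from $[-P,P]$. Choose $C>0$ with $\pi^2|(\rho^i)'|\le C\sin^2\pi\rho^i$. For a function of the form $h^0(x)+\int_0^tj(s)\,ds$ we have
\[
\partial_t\log|u|+\partial_x\Re u=\frac{j'}j-\frac{\pi^2(\rho^0)'}{\sin^2\pi\rho^0}\,j .
\]
So $j=1/(A-Ct)$ gives a subsolution, and $j=A/(1+ACt)$ gives a supersolution. Their integrals over $[0,1]$ tend to $0$ and $\infty$ as $A\to\infty$. For large $A$, they are therefore lower and upper barriers at $t=0$. Barriers at $t=1$ are built in the same way. The gradients of all four barriers lie in a rectangle $\Pi=\{\delta\le\rho\le1-\delta,\ 1/A\le j\le A\}$.

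Modify $e$ outside a neighborhood of $\Pi$, so that it is smooth on $\R^2$ with a bounded, uniformly negative definite Hessian. The modified periodic problem has a unique maximizer. By standard elliptic theory \cite[Ch.~6, 8, 12, 13]{GT}, it is $C^{1,\gamma}$ up to the boundary. It is smooth inside, and near boundary points where the data are smooth. Comparison with the barriers shows that its gradient lies in $\Pi$ on the boundary. Both partial derivatives obey the maximum principle, so the gradient lies in $\Pi$ everywhere.

Hence this function solves~\eqref{eq:burgers}, and by concavity it maximizes the original entropy over a period. On a vertical segment with $|x|\ge R'$, the affine function has the largest entropy, by Jensen's inequality and the bound $e(\rho,j)\le e(\frac12,j)$. This gives the entropy inequality in part~(a) for the periodic solution. The local estimates do not depend on $P$, so part~(a) follows by letting $P\to\infty$.

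\subsection{Intersections}
By~\eqref{eq:burgers}, the operator $\partial_t+u\partial_x$ annihilates $z$ and $w$. So $dz\wedge dw=0$ on $\Sigma$. Also, \eqref{eq:zw} is a smooth section of the projection $\Omega\to\R\times(0,1)$ whose fibers are the lines~\eqref{eq:line}. Thus $\Sigma$ is a closed complex curve which meets each line once.

We identify $\Sigma$ with the strip. Its complex structure reverses the usual orientation. Since $u$ stays in a compact subset of $\HH$, this structure has bounded distortion, and the closed strip is a bordered Riemann surface. On the top edge $w=x$ is real, and $\Im w>0$ inside. By Schwarz reflection, $w$ is a local coordinate along the top edge. Similarly, $z$ is a local coordinate along the bottom edge. At the two ends of the strip, $z$ and $w$ equal $x+O(1)$.

Let $F=(z-b)w-c$. On the bottom edge $\Im F=(x-b)\Im w$, and on the top edge $\Im F=x\Im z$. Each vanishes once, at a point where $F=-c$. At the ends $F\sim x^2$. By the argument principle, $F$ has at most two zeros.

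Now suppose that $\rho^0$ is piecewise linear with at most $n$ pieces, and let $F=w-w_0$ with $w_0\in\HH$. The image of the bottom edge under $w$ is piecewise smooth, so for almost every $w_0$ the function $F$ has no zero on the boundary. On the top edge $\Im F<0$. On the bottom edge $F=q\,(u/q-1)$, where $q=w_0-x\in\HH$. The ratio $u/q$ is real only where $\pi\rho^0(x)=\arg(w_0-x)$. The second derivative of the right side has one zero. So by Rolle's theorem there are at most $3n$ such $x$.

The total change of $\arg F$ is therefore at most $(3n+3)\pi$, and $F$ has at most $3n$ zeros. The same count shows that $w$ is not constant. So it is an open map, and the bound holds for every $w_0$. The argument for $z$ is symmetric.

\subsection{The tiling}
Fix $v\in U$. Since $\rho^1$ is Lipschitz with values in $(0,1)$, the function $\Phi_v$ extends continuously to $\overline\HH$. It vanishes at $\al$ and $\be$, is real outside $[\be,\al]$, and has argument $\pi\rho^1(x)$ at $x\in(\be,\al)$. Hence
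\[
G=\log\Phi_v(w)-\log u
\]
is real on the interval $J=(\be,\al)\times\{1\}$ of the top edge. By reflection, $G$ and $w$ extend to the double of the strip across $J$. We claim that $G$ has exactly two zeros on this double.

Let $F=\Phi_v(w)-u=z-\kappa_v(w)$, so that $F/u=e^G-1$. Follow the boundary of the strip counterclockwise from $(\be,1)$ to $(\al,1)$. On the top edge outside $J$ we have $\Im F=-\Im u<0$. On the bottom edge $\Im F=-\Im\kappa_v(w)>0$. At the ends $F\sim x$. At both endpoints of $J$ we have $F/u=-1$. So $\arg(F/u)$ changes by $-2\pi$ along this path. The orientation is reversed and the mirror image contributes equally, which proves the claim.

Thus either $G$ has one zero in the open strip, or it has two zeros on $J$, counted with multiplicity. In particular $\Gamma_v$ meets $\Sigma$ at most once. This completes part~(b).

Let $p(v)$ be the zero in the open strip in the first case, and the left zero on $J$ in the second. It depends continuously on $v$. We have $dX=-\rho^1(\al)\,d\al$ and $dY=(1-\rho^1(\be))\,d\be$. So differentiating~\eqref{eq:Phi} gives~\eqref{eq:dG}. Define
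\[
\theta(v)=-\frac1\pi\Im\int_{p_0}^{p(v)}G\,dw,\qquad p_0\in J .
\]
This does not depend on $p_0$, and it vanishes when $p(v)\in J$. Since $\Im\omega_{w(p_0)}=\pi\,dX$, formula~\eqref{eq:dS} gives $d\theta=dX-\frac1\pi\Im\omega_{w(p(v))}$. This form is zero when $p(v)\in J$. By Lemma~\ref{lem:verify}, $\theta$ is a local maximizer.

As $v$ moves to infinity along a diagonal, $|\Phi_v|$ tends to infinity at any fixed real point, while $u$ is bounded. So $G$ eventually has zeros on $J$, and $\theta(v)=0$. Since $\theta$ is nondecreasing along diagonals, $\theta\ge0$.

Finally, let $v$ tend to the boundary point of $U$ with content $x$. Near the point $(x,0)$ of the strip, $z$ is a local coordinate onto a lower half-disc, and $\kappa_v(w)\to x$ uniformly. By Brouwer's theorem the equation $z=\kappa_v(w)$ has a solution there. So $p(v)\to(x,0)$, while $p_0\to(x,1)$. With $u_0=u(x,0)$, formula~\eqref{eq:Phi} gives
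\[
\int_{p_0}^{p(v)}\log\Phi_v(w)\,dw\ \longrightarrow\ \int_x^{x+u_0}\log(w-x)\,dw=u_0\log u_0-u_0 .
\]
On the other hand, by~\eqref{eq:zw},
\[
\log u\,dw=\log u\,dx-u\,dt+d\bigl[(1-t)(u\log u-u)\bigr],
\]
and $\Im(\log u\,dx-u\,dt)=\pi\,d(x/2-H)$. Therefore
\[
\frac1\pi\Im\int_{p_0}^{p(v)}\log u\,dw\ \longrightarrow\ h^1(x)-h^0(x)+\frac1\pi\Im(u_0\log u_0-u_0).
\]
Subtracting, we get $\theta(v)\to h^1(x)-h^0(x)$. This proves part~(c). \qed

\section{Proof of the exact identity}\label{s:exact}

We superimpose two independent tilings. The way their difference connects boundary points is determined by partition functions alone. This is the principle behind Temperley--Lieb immanants and double-dimer pairings \cite{RS,KW,Lam}. We prove the version that we need, and then choose the second tiling to be deterministic.

\subsection{Pairs of height functions}
Fix $\la$. A \emph{model} is a triangulated disc in which every edge has two consecutive integers as its allowed increments, each with a positive weight. The boundary consists of two arcs. The vertices of the first arc are labeled in order by $x=-\la_1',\ldots,\la_1$. We assume that the functions on this arc which have allowed increments and vanish at its ends are exactly the functions $\la(x)-\nu(x)$, where $\nu$ is a partition inside the $\la_1'\times\la_1$ rectangle.

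A height function of \emph{type $\nu$} is an integer function on the vertices with allowed increments, equal to $\la(x)-\nu(x)$ on the first arc and to zero on the second. Its weight is the product of the weights of its increments. Let $Z(\nu)$ be the total weight.

Fix two vertices of the first arc. For a function $\delta$, let $B(\delta)$ be the maximum of $\min_\gamma\delta$ over all edge paths $\gamma$ between them.

\begin{lemma}\label{lem:pair}
Let $g$ and $g'$ be independent random height functions of types $\mu$ and $\mu'$. For each integer $b$, the probability that $B(g-g')=b$ is a linear combination of the ratios
\[
\frac{Z(\nu)\,Z(\nu')}{Z(\mu)\,Z(\mu')}\,,\qquad\text{where }\ \nu(x)+\nu'(x)=\mu(x)+\mu'(x)\ \text{ for all }x .
\]
The coefficients do not depend on the model.
\end{lemma}

\begin{proof}
Put $\delta=g-g'$, and mark the edges along which $\delta$ changes. It changes by at most $1$, so every triangle has $0$ or $2$ marked edges. The dual edges therefore form disjoint loops and arcs. The arcs define a noncrossing matching $\tau$ of the set $S$ of marked boundary edges.

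The arcs cut the disc into regions, which are adjacent along a tree. In each region, the vertices outside all loops form a connected set which reaches the boundary, and $\delta$ is constant on it. A path between the two fixed vertices must visit these sets for all regions on the corresponding path in the tree, and it need not visit anything else. So $B(\delta)$ is determined by $\tau$, $\mu$ and $\mu'$.

The pairs $(\nu,\nu')$ in the statement correspond to sign patterns $\varepsilon$ on $S$ with sum zero, namely the increments of $\delta$. Write $\tau\sim\varepsilon$ if each arc of $\tau$ joins opposite signs. Only such matchings can occur. Exchanging the increments of $g$ and $g'$ along one arc produces another pair of height functions. This is an involution which preserves the weight and the matching, and reverses the two signs at the ends of the arc. So the total weight $F_\tau$ of the pairs with matching $\tau$ is the same for all $\varepsilon\sim\tau$, and
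\[
Z(\nu)\,Z(\nu')=\sum_{\tau\sim\varepsilon}F_\tau .
\]

Let $\varepsilon(\tau)$ have a plus at the left end of each arc of $\tau$. If $\tau'\sim\varepsilon(\tau)$, then over each gap in $S$ the matching $\tau'$ has at least as many arcs as $\tau$. These numbers determine a noncrossing matching. So the equations for the patterns $\varepsilon(\tau)$ form a unitriangular system, and we can solve it for the $F_\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
Take $\mu'=\la\setminus\la_v$, and take the boundary vertices with contents $s-\la'_{s+1}$ and $\la_{r+1}-r$. We compare two models.

The first is the diagram $\la$, triangulated by the diagonals of its cells, as in~\S\ref{ss:excited}. The increment $0$ on the diagonal of a cell $c$ has weight $\hk_\la(c)$, and all other weights are $1$. By~\eqref{eq:naruse}, $Z(\nu)$ is a constant multiple of $f^{\la/\nu}/|\la/\nu|!$, and it is zero if $\nu\not\subset\la$.

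No excited move applies to $\mu'$. So $g'$ is deterministic:
\[
g'(r',s')=\max\bigl(0,\min(r'-r,\,s'-s)\bigr).
\]
On the path along the column and the row of $v$, we have $g'=0$ and $g\ge g(v)$. On the other hand, every path meets the diagonal through $v$, where $g-g'\le g(v)$. Hence $B(g-g')=\theta_D(v)$.

The second model encodes semistandard tableaux of shape $\la/\nu$ with entries at most $M$. Its vertices are the pairs $(x,n)$ with $-\la_1'\le x\le\la_1$ and $0\le n\le M$. The height is the number of entries larger than $n$ in cells of content $x$. We join $(x,n)$ to $(x+1,n)$, $(x,n+1)$ and $(x-1,n+1)$.

To see that this is a model, let $\nu^n$ be the shape filled after $n$ steps, and put $y(x,n)=\nu^n(x)+\max(x,0)$. The $\nu^n$ are partitions which grow by horizontal strips if and only if the increments of $y$ along the three kinds of edges lie in $\{0,1\}$, $\{0,1\}$ and $\{-1,0\}$. With all weights equal to $1$,
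\[
Z(\nu)=s_{\la/\nu}(1^M)\sim M^{|\la/\nu|}\,f^{\la/\nu}/|\la/\nu|!\qquad\text{as }M\to\infty .
\]
The powers of $M$ cancel in the ratios of Lemma~\ref{lem:pair}. So the law of $B(g-g')$ in the second model tends to the law of $\theta_D(v)$.

With probability tending to $1$, the entries of the two semistandard tableaux are all distinct. Given this, their relative order has the same law as for $T$ and $T'$. In that case $g-g'$ changes at no more than one $x$ from each level to the next. So a diagonal step of a path can be replaced by two other steps without changing the minimum. Thus $B(g-g')$ is the quantity in the theorem, which depends only on the relative order of the entries. \qed

\section{Final remarks and open problems}\label{s:final}

\subsection{}\label{ss:credit}
The use of the complex Burgers equation and of algebraic curves for dimer limit shapes is due to Kenyon and Okounkov \cite{KO}. A general theory for polygons was developed in \cite{ADPZ}. These results do not cover hook weights. The same equation appeared earlier for spherical integrals \cite{Mat,Gui}. For Young tableaux, the complex structure on the liquid region was studied by Kenyon and Prause \cite{KP}; see \cite{BBFM} and the references there for polygonal straight shapes. Integrability of the limit shape equations with position-dependent spectral parameters was studied in \cite{KRS}, and the local computation in Lemma~\ref{lem:verify} is in the same spirit.

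The new points here are global. The curve exists for arbitrary skew shapes, it meets each nonexceptional $\Gamma_v$ at most once, and it turns the boundary conditions for tableaux into those for tilings.

\subsection{}
Theorem~\ref{thm:exact} explains equation~\eqref{eq:leaf}. Whenever both tableaux converge to their limit shapes, it expresses the limiting height at $v$ as the height of a mountain pass for the difference of two tableau limit shapes. These belong to $\psi/\phi$ and to the straight shape $\psi_v$. At a smooth pass their complex slopes agree, which says that $\Sigma$ meets $\Gamma_v$.

\subsection{}
For a general shape we do not have a closed formula for $\Sigma$. Theorem~\ref{thm:main} reduces the weighted problem to the translation invariant problem for tableaux, and Theorem~\ref{thm:poly} reduces it to finitely many parameters in the polygonal case. The proof of Theorem~\ref{thm:ribbon} suggests that staircase segments on both rims typically produce infinite monodromy. Which piecewise linear profiles give algebraic curves?

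\subsection{}
We have not studied fluctuations. It is natural to expect that the height of the excited diagram converges to the Gaussian free field in the complex structure of $\Sigma$. Compare with \cite{DK} for the hexagon and with \cite{Hua} for uniform tilings of polygons. By Theorem~\ref{thm:exact}, the one-point law of this height is already a function of two random tableaux.

\subsection{}
It was asked in \cite[\S6.1]{MPT} whether the Okounkov--Olshanski formula also leads to a variational principle. Lemma~\ref{lem:pair} applies to every planar model with the partition functions $f^{\la/\nu}/|\la/\nu|!$. We therefore expect that the limit shape for that formula is described by the same curve $\Sigma$, with another family of curves in place of $\Gamma_v$.

\end{document}
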